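\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\NI}{\mathrm{NI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Sharp local rates for goodness-of-fit testing of H\"older densities\\ under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
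\maketitle

\begin{abstract}
We determine, up to constants, the minimax $L_1$ separation radius for testing a H\"older density $f_0$ from locally differentially private data. The result holds for every $f_0$, every smoothness $\beta>0$, every dimension and every privacy level $\alpha\in(0,\infty]$. It covers non-interactive, sequentially interactive and fully interactive mechanisms, and the last two have the same rate. The radius is an explicit functional of $f_0$. With interaction, a third regime appears between the strongly private rate and the non-private one. On a bounded domain and for $\alpha\le1$, we also find the exact cost of not knowing $\beta$: the effective sample size $m=n\alpha^2$ is divided by $\log m$ with interaction, and by $\log m\sqrt{\log\log m}$ without it.
\end{abstract}

\section{Introduction}

In the local model of differential privacy, an observation is seen only by its owner. The statistician receives randomized messages, whose law changes by a factor of at most $e^\alpha$ when one observation is replaced by another. What can be learned depends on how the owners communicate. They may randomize independently (non-interactive mechanisms), speak once each after reading the earlier messages (sequentially interactive mechanisms), or speak repeatedly (fully interactive mechanisms).

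We want to decide from such messages whether the density of the observations is a given $f_0$, or is a $\beta$-H\"older density at $L_1$ distance at least $\rho$ from $f_0$. The smallest $\rho$ for which this is possible is the local minimax radius. Dubois, Berrett and Butucea \cite{DBB} studied it in dimension one, for $\beta\le1$ and $\alpha<1$. Their upper bounds, without and with sequential interaction, have main terms
\begin{equation}\label{eq:dbb}
|B|^{\frac{3\beta+3}{4\beta+3}}(n\alpha^2)^{-\frac{2\beta}{4\beta+3}}+\int_{\overline B}f_0
\qquad\text{and}\qquad
|B|^{\frac{\beta+1}{2\beta+1}}(n\alpha^2)^{-\frac{\beta}{2\beta+1}}+\int_{\overline B}f_0,
\end{equation}
where $B$ is a bulk set. Their lower bounds reach these orders only when $f_0$ is large enough on $B$, which fails for very heavy tails. The non-interactive one also loses a logarithmic factor, even for the uniform density. Higher smoothness and adaptation to $\beta$ were left as open problems.

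\subsection*{Contributions}

Section~\ref{sec:pb} defines four explicit functionals $\rho_0,\dots,\rho_3$ of $f_0$. We prove that the non-interactive, sequentially interactive and fully interactive radii satisfy
\begin{equation}\label{eq:main}
\Ec^{\NI}_{n,\alpha}(f_0,\gamma)\asymp\rho_0+\rho_1,
\qquad
\Ec_{n,\alpha}(f_0,\gamma)\asymp\Ec^{\FI}_{n,\alpha}(f_0,\gamma)\asymp\rho_0+\rho_2+\rho_3 .
\end{equation}
This holds for all $\beta>0$, $d\ge1$, $n\ge2$ and $\alpha\in(0,\infty]$, with constants that do not depend on $f_0$, $n$ or $\alpha$. Here $\rho_0$ is the non-private rate, and $\rho_1,\rho_2$ extend the two expressions in \eqref{eq:dbb}, minimized over $B$. In particular, those expressions give the exact order for every $f_0$ in the setting of \cite{DBB}. The term $\rho_3$ matters only for $\alpha>1$. For $d=\beta=1$ it depends on $f_0$ through $\int_Bf_0^{1/5}$, whereas $\rho_0$ involves $\int_Bf_0^{1/2}$ and $\rho_1,\rho_2$ involve $|B|$.

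The proof has three main ingredients. A stopping rule on dyadic cubes reduces both bounds to a discrete problem, whatever the shape of $f_0$. A Gaussian prior conditioned on a cube removes the logarithmic loss in the non-interactive case. An interpolation argument bounds the distance between the null and a mixture of alternatives by a single second-order statistic, which can be controlled under arbitrary interaction.

Finally, we obtain the adaptive rates, with matching lower bounds, on $[0,1)^d$ for $\alpha\le1$. We do not treat adaptation on unbounded domains or for large $\alpha$.

\subsection*{Related work}

Without privacy, local testing rates were obtained for discrete distributions by Valiant and Valiant \cite{VV}. Balakrishnan and Wasserman \cite{BW} treated densities with $\beta\le1$, using spatially adaptive partitions as we do. Chhor and Carpentier \cite{CC} found matching bounds in $L_t$, $1\le t\le2$. For $\beta>1$ they assume that the densities satisfy $|f(x)-f(y)|\le c_\star f(x)+L|x-y|^\beta$. The case $\alpha=\infty$ of \eqref{eq:main} removes this assumption for $t=1$. That histograms can be optimal for testing when $\beta>1$ was observed in \cite{APS}.

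Under local privacy, the sample complexity of discrete uniformity testing for $\alpha\le1$ is known for non-interactive protocols, with or without shared randomness \cite{ACT,ACFST}, and for sequential ones \cite{AJM,BB,ACLST}. Berrett and Butucea \cite{BB} also give bounds that depend on the null and that match up to logarithms in the usual examples. The general sequential lower bound of \cite{ACLST} is the closest precedent for $\rho_3$; it concerns the uniform multinomial. Fully interactive protocols can be stronger than sequential ones \cite{JMNR}. Lower bounds against them are known for estimation \cite{DR} and for simple hypotheses \cite{JMNR}. We know of no earlier proof of the sharp bound for goodness-of-fit testing against them over the whole range of $\alpha$, even for the uniform multinomial.

For densities, Lam-Weil, Laurent and Loubes \cite{LLL} found the non-interactive $L_2$ rate at the uniform null, with a gap for large $\alpha$. The gain from interaction was shown in \cite{BRS}. Later work treats two-sample testing \cite{MKK,KBY} and composite nulls \cite{KR} on bounded domains, and does not give rates that depend on the null. Adaptive private tests that lose powers of $\log n$ appear in \cite{LLL,KBY,CCV1}. A logarithmic cost of adaptation is known to be necessary in private estimation \cite{CCV2}, while in non-private testing the cost is $\sqrt{\log\log n}$ \cite{Spo}.

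We borrow the optimized unary encoding of \cite{WBLJ} and the use of random hashing from \cite{ACFST,ACHST}. The idea of placing the prior on the directions in which the mechanism is least informative comes from \cite{ACT,LLL}.

\subsection*{Organization of the paper}

Section~\ref{sec:pb} sets up the problem and defines the rates. Sections~\ref{sec:ni} and~\ref{sec:int} give the upper and lower bounds in \eqref{eq:main}, without and with interaction. Section~\ref{sec:ad} deals with adaptation and Section~\ref{sec:ex} with examples. The remaining proofs are in the appendices.

\section{Problem statement}\label{sec:pb}

Let $\Xc$ be a product of $d$ intervals, each equal to $[0,1)$, $[0,\infty)$ or $\R$. Up to its boundary, any product of intervals takes this form after an affine change of variables. For $\beta>0$ put $r=\lceil\beta\rceil-1$, and for $g\in C^r(\Xc)$ put
\[
[g]_\beta=\max_{|\nu|=r}\ \sup_{x\ne y}\frac{|\partial^\nu g(x)-\partial^\nu g(y)|}{|x-y|^{\beta-r}} .
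\]
Let $H(\beta,L)$ be the set of probability densities $f$ on $\Xc$ with $[f]_\beta\le L$. The variables $X_1,\dots,X_n$, $n\ge2$, are i.i.d.\ with density $f$. As in \cite{DBB}, we fix $f_0\in H(\beta,L_0)$ with $L_0<L$ and test
\[
H_0:f=f_0\qquad\text{against}\qquad H_1(\rho):f\in H(\beta,L),\ \|f-f_0\|_1\ge\rho .
\]

A mechanism is a Markov kernel $Q$ that maps $(X_1,\dots,X_n)$ to a transcript $Z$ in a standard Borel space. It belongs to the sequentially interactive class $\Qc_\alpha$ if $Z=(Z_1,\dots,Z_n)$, where $Z_i\sim Q_i(\cdot\mid X_i,Z_{1:i-1})$ and
\[
Q_i(\cdot\mid x,z_{1:i-1})\le e^\alpha Q_i(\cdot\mid x',z_{1:i-1})\quad\text{for all }x,x',z_{1:i-1}.
\]
It belongs to the non-interactive class $\Qc^{\NI}_\alpha$ if, in addition, no $Q_i$ depends on $z_{1:i-1}$. It belongs to the fully interactive class $\Qc_\alpha^{\FI}$ if
\begin{equation}\label{eq:fi}
Q(dz\mid x_1,\dots,x_n)=\prod_{i=1}^nq_i(z,x_i)\,\mu(dz)
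\end{equation}
for a $\sigma$-finite $\mu$ and measurable $q_i\ge0$, and if $Q(\cdot\mid x)\le e^\alpha Q(\cdot\mid x')$ whenever $x,x'\in\Xc^n$ differ in one coordinate.

Any protocol in which the owners take turns writing discrete messages on a public board has the form \eqref{eq:fi}: $q_i(z,x_i)$ is the probability that owner $i$ gives the answers recorded in $z$. We also have $\Qc_\alpha\subset\Qc_\alpha^{\FI}$. To see this, fix $x_0\in\Xc$, take $\mu=Q(\cdot\mid x_0,\dots,x_0)$, and let $q_i(z,x)$ be the density at $z_i$ of $Q_i(\cdot\mid x,z_{1:i-1})$ with respect to $Q_i(\cdot\mid x_0,z_{1:i-1})$. For any $Q\in\Qc_\alpha^{\FI}$, the privacy constraint allows us to replace $\mu$ by $Q(\cdot\mid x_0,\dots,x_0)$ and $q_i(z,x)$ by $q_i(z,x)/q_i(z,x_0)$, truncated to $[e^{-\alpha},e^\alpha]$, without changing $Q$. We therefore assume that $\mu$ is a probability measure and that $e^{-\alpha}\le q_i\le e^\alpha$.

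Write $P_f$ for the law of $Z$. For $\gamma\in(0,1)$, the minimax radius is
\[
\Ec_{n,\alpha}(f_0,\gamma)=\inf\Big\{\rho>0:\ \inf_{Q\in\Qc_\alpha}\inf_\phi\Big[P_{f_0}(\phi=1)+\sup_{f\in H_1(\rho)}P_f(\phi=0)\Big]\le\gamma\Big\},
\]
where $\phi$ ranges over the tests based on $Z$ and $\sup\emptyset=0$. The radii $\Ec^{\NI}_{n,\alpha}$ and $\Ec^{\FI}_{n,\alpha}$ are defined in the same way, so that $\Ec^{\FI}_{n,\alpha}\le\Ec_{n,\alpha}\le\Ec^{\NI}_{n,\alpha}$. For $\alpha=\infty$, all three denote the non-private radius.

\medskip\noindent{\bf The rates.} Put
\[
\tau=(e^\alpha-1)(1-e^{-\alpha}),\qquad s=d/\beta,\qquad\Lambda=\max(L,1),\qquad\kappa=(L-L_0)/\Lambda .
\]
Thus $\tau\asymp\alpha^2$ for $\alpha\le1$ and $\tau\asymp e^\alpha$ for $\alpha\ge1$. For a Borel set $B\subset\Xc$ with complement $\overline B$ and Lebesgue measure $|B|$, let
\begin{align*}
F_0(B)&=\Big[\frac{\Lambda^s}{n^2}\Big(\int_Bf_0^{\frac2{3+s}}\Big)^{3+s}\Big]^{\frac1{4+s}},
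&F_1(B)&=\Big[\frac{\Lambda^{3s}|B|^{3+3s}}{n^2\tau^2}\Big]^{\frac1{4+3s}},\\
F_2(B)&=\Big[\frac{\Lambda^s|B|^{1+s}}{n\tau}\Big]^{\frac1{2+s}},
&F_3(B)&=\Big[\frac{\Lambda^{2s}}{n^2\tau}\Big(\int_Bf_0^{\frac1{3+2s}}\Big)^{3+2s}\Big]^{\frac1{4+2s}},
\end{align*}
and define
\begin{equation}\label{eq:rho}
\rho_k=\inf_B\Big\{F_k(B)+\int_{\overline B}f_0\Big\},\qquad k=0,1,2,3 .
\end{equation}
These numbers lie in $(0,1]$; positivity follows from \eqref{eq:holder} below. For $\alpha=\infty$ we set $1/\tau=0$ and $\rho_1=\rho_2=\rho_3=0$. To treat the four rates together, let
\[
\begin{array}{c|cccc}
k&0&1&2&3\\\hline
A_k&n^2&n^2\tau^2&n\tau&n^2\tau\\
(a_k,b_k)&(2,1)&(0,3)&(0,1)&(1,2)
\end{array}
\qquad\qquad\omega_k=1+a_k+(1+s)b_k .
\]
Then $F_k(B)^{\omega_k}=\Lambda^{sb_k}A_k^{-1}\big(\int_Bf_0^{a_k/(\omega_k-1)}\big)^{\omega_k-1}$.

\medskip\noindent{\bf Notation.} Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(\beta,d)$ and may change from line to line. Dyadic cubes are half-open, contained in $\Xc$, and have side $2^{-l}$ with $l\ge0$. For such a cube $I$, of side $\ell_I$, put
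\[
p_I=\int_If_0,\qquad\delta_I=\Lambda\ell_I^{\beta+d},\qquad w_k(I)=A_k(\delta_I/p_I)^{a_k}\delta_I^{b_k}\quad(\text{if }p_I>0).
\]
The number $\delta_I$ is the order of the largest $L_1$ norm of a H\"older bump supported in $I$. If $\hat I$ is the parent of $I$, then $p_I\le p_{\hat I}$ and $a_k+b_k\le3$ give
\begin{equation}\label{eq:parent}
w_k(I)\ge2^{-3(\beta+d)}w_k(\hat I).
\end{equation}
If $f_0(x)>0$, then $\delta_I/p_I$ and $w_k(I)$ tend to $0$ as $I$ shrinks to $x$.

\section{Non-interactive Privacy Mechanisms}\label{sec:ni}

\subsection{Upper bound in the non-interactive scenario}

We first build a partition, which will also serve in Section~\ref{sec:int}. Let $\mathcal K\subset\{0,1,2,3\}$ contain $0$, with $\mathcal K=\{0\}$ if $\alpha=\infty$, and put $\rho=\sum_{k\in\mathcal K}\rho_k$.
\begin{enumerate}
\item Let $\mathcal P$ be the family of maximal dyadic cubes among those with $p_I>0$ and $\min_{k\in\mathcal K}w_k(I)<1/\rho$. These cubes are disjoint and cover $\{f_0>0\}$.
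\item Keep the cubes of $\mathcal B=\{I\in\mathcal P:p_I>\delta_I\}$, and call their union $B$.
\item Cut each $I\in\mathcal B$ into $(r+1)^d$ equal cubic cells. Denote the cells by $B_j$, and give $B_j\subset I$ the weight $\delta(j)=\delta_I$.
\end{enumerate}
Set $\Delta_j=\int_{B_j}(f-f_0)$ and $\Gamma=\sum_j\Delta_j^2/\delta(j)$.

\begin{lemma}\label{lem:part}
The family $\mathcal B$ is finite and $\sum_{I\in\mathcal B}\delta_I\le C\rho$. For $I\in\mathcal B$ and $k\in\mathcal K$ we have $w_k(I)\ge c/\rho$ and $n^2\delta_I\ge c/\rho$. Moreover, every $f\in H(\beta,L)$ satisfies
\[
\|f-f_0\|_1\le C\big(\rho+\sqrt{\rho\Gamma}\big).
\]
\end{lemma}

The last inequality covers the tail $\overline B$ as well, so a single statistic will suffice. Let $H$ map the cells to a finite set of labels $v$. Each label has a weight $\delta(v)$, equal to that of every cell mapped to it. Let $\pi_v$ and $\pi_v^0$ be the probabilities under $f$ and $f_0$ of the union of the cells labelled $v$. With $\varpi=1/(e^\alpha+1)$, owner $i$ releases independent bits
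\begin{equation}\label{eq:oue}
Z_{iv}\sim\begin{cases}\text{Bernoulli}(1/2)&\text{if $X_i$ lies in a cell labelled }v,\\ \text{Bernoulli}(\varpi)&\text{otherwise.}\end{cases}
\end{equation}
Put $W_{iv}=(Z_{iv}-\varpi)/(1/2-\varpi)$ and
\[
S=\frac1{n(n-1)}\sum_{i\ne i'}\sum_v\frac{(W_{iv}-\pi_v^0)(W_{i'v}-\pi_v^0)}{\delta(v)} .
\]

\begin{proposition}\label{prop:stat}
For any disjoint cells, positive weights and fixed $H$, the mechanism \eqref{eq:oue} belongs to $\Qc^{\NI}_\alpha$. We have $\E S=\Gamma_H$ and $\Var S\le4T\Gamma_H+4T^2$, where
\[
\Gamma_H=\sum_v\frac{(\pi_v-\pi^0_v)^2}{\delta(v)},\qquad T^2=\frac1{n^2}\sum_v\frac{(2\pi_v+4/\tau)^2}{\delta(v)^2}.
\]
\end{proposition}

\begin{theorem}\label{thm:niu}
For all $\alpha\in(0,\infty]$ and $n\ge2$,
\[
\Ec^{\NI}_{n,\alpha}(f_0,\gamma)\le C(\beta,d,\gamma)\,(\rho_0+\rho_1).
\]
The bound is attained by taking $\mathcal K=\{0,1\}$ (or $\{0\}$ if $\alpha=\infty$), giving each cell its own label, and rejecting when $S>K^2\rho$ for a constant $K=K(\beta,d,\gamma)$.
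\end{theorem}

The proofs of these three results are in Appendix~\ref{app:ni}.

\subsection{Lower bound in the non-interactive scenario}

\begin{theorem}\label{thm:nil}
For all $\alpha\in(0,\infty]$ and $n\ge2$,
\[
\Ec^{\NI}_{n,\alpha}(f_0,\gamma)\ge c(\beta,d,\gamma)\,\kappa\,(\rho_0+\rho_1).
\]
\end{theorem}

A \emph{perturbation system} is a finite family of nonzero functions $g_1,\dots,g_N$ with disjoint supports such that $\int g_j=0$ and $|g_j|\le\epsilon_jf_0$, where $\epsilon_j\le1/2$. We write
\[
\sigma_j=\|g_j\|_1,\qquad D=\sum_j\sigma_j,\qquad f_\theta=f_0+\sum_j\theta_jg_j\quad(\theta\in[-1,1]^N).
\]
The next two lemmas are proved in Appendix~\ref{app:ni}.

\begin{lemma}\label{lem:sys}
Let $c_*\in(0,1]$ and $k\in\{0,1,2,3\}$, with $k=0$ if $\alpha=\infty$. There is a perturbation system such that $f_\theta\in H(\beta,L)$ for all $\theta$, and
\begin{equation}\label{eq:small}
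D\ge c\,c_*\kappa\rho_k,\qquad A_kD\max_j\epsilon_j^{a_k}\sigma_j^{b_k}\le c_* .
\end{equation}
\end{lemma}

For a finite signed measure $\nu$, or its density, write $q_i(z,\nu)=\int q_i(z,x)\nu(dx)$.

\begin{lemma}\label{lem:score}
Let $Q\in\Qc_\alpha^{\FI}$, let $f$ be a density, and put $Y_i(\nu)=q_i(Z,\nu)/q_i(Z,f)$. Suppose that $X_1,\dots,X_n$ are independent, that $X_i\sim f$ for $i$ in a nonempty set $\mathcal I$, and that the other laws are arbitrary. Let $i\in\mathcal I$.
\begin{enumerate}
\item[(i)] If $\int g^{(i')}=0$ for all $i'\in\mathcal I$, then $\E\prod_{i'\in\mathcal I}Y_{i'}(g^{(i')})=0$.
\item[(ii)] If $\nu$ is a probability measure, then $\E(Y_i(\nu)-1)^2\le\tau$.
\item[(iii)] If $\int g=0$, then $\E Y_i(g)^2\le\tau\|g\|_1^2$.
\end{enumerate}
\end{lemma}

The prior must be bounded in every coordinate, lie in a prescribed subspace and have $\ell_1$ norm of order $N$. The following lemma achieves this without logarithmic loss.

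\begin{lemma}\label{lem:gauss}
Let $E\subset\R^N$ be a subspace of dimension $N'\ge N/2$, with orthogonal projection $\Pi$. There is a random vector $\theta\in E\cap[-1,1]^N$ such that, for all $v\in\R^N$ and $\eta>0$,
\[
\E e^{\langle v,\theta\rangle}\le e^{|\Pi v|^2/2},\qquad\Pb(\|\theta\|_1<\eta N)\le10\sqrt\eta .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $E$, and let $\theta$ have the law of $\xi$ conditioned on $\mathcal C=[-1,1]^N$. Anderson's inequality \cite{And} states that translating a centred Gaussian vector does not increase the probability of a symmetric convex set. Hence
\[
\E[e^{\langle v,\xi\rangle}1_{\mathcal C}(\xi)]=e^{|\Pi v|^2/2}\,\Pb(\xi+\Pi v\in\mathcal C)\le e^{|\Pi v|^2/2}\,\Pb(\xi\in\mathcal C),
\]
which is the first claim. \v Sid\'ak's inequality \cite{Sid} states that $\Pb(\xi\in\mathcal C)\ge\prod_j\Pb(|\xi_j|\le1)$ for every centred Gaussian vector. Since $\Var\xi_j\le1$, the product is at least $2^{-N}\ge16^{-N'/2}$. Chernoff's bound gives $\Pb(|\xi|^2\le tN')\le(et)^{N'/2}$ for $t<1$. As $\|\theta\|_1\ge|\theta|^2$, we obtain
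\[
\Pb(\|\theta\|_1<\eta N)\le(32e\eta)^{N'/2}\le10\sqrt\eta
\]
when $32e\eta\le1$. For larger $\eta$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Take the system of Lemma~\ref{lem:sys}. For a random $\theta$ put $\bar P=\E P_{f_\theta}$. The sum of the two errors of any test against $H_1(\eta D)$ is at least
\begin{equation}\label{eq:red}
1-\TV(P_{f_0},\bar P)-\Pb(\|f_\theta-f_0\|_1<\eta D).
\end{equation}
Suppose that for every mechanism in a class there is a prior with
\begin{equation}\label{eq:goal}
\TV(P_{f_0},\bar P)\le C\sqrt{c_*},\qquad\Pb(\|f_\theta-f_0\|_1<\eta D)\le C\sqrt\eta\quad(0<\eta\le1).
\end{equation}
Choosing $c_*$ and $\eta$ small in terms of $\gamma$ then shows that the radius for this class is at least $\eta D\ge c(\beta,d,\gamma)\kappa\rho_k$. We verify \eqref{eq:goal} for $k=0$ and $k=1$.

\emph{The case $k=0$, for an arbitrary mechanism.} Let $\theta$ be uniform on $[-1,1]^N$. If $\sum_j\sigma_j|\theta_j|<\eta D$, then $\sum_j\sigma_j1\{|\theta_j|\le2\eta\}>D/2$. Markov's inequality gives
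\begin{equation}\label{eq:unif}
\Pb(\|f_\theta-f_0\|_1<\eta D)\le4\eta .
\end{equation}
By data processing it is enough to consider the raw sample. We use Ingster's computation \cite{IS}. With $\theta'$ an independent copy of $\theta$, and since $\int g_j^2/f_0\le\epsilon_j\sigma_j$,
\[
1+\chi^2(\bar P,P_{f_0})\le\E\Big(1+\sum_j\theta_j\theta_j'\int\frac{g_j^2}{f_0}\Big)^n\le\exp\Big(\frac{n^2}2\sum_j\epsilon_j^2\sigma_j^2\Big)\le e^{c_*/2}.
\]
Now use $\TV^2\le\chi^2$.

\emph{The case $k=1$, for $Q\in\Qc^{\NI}_\alpha$.} Let $\sigma=\max_j\sigma_j$. Collect the $g_j$ into groups, closing a group as soon as its total norm reaches $\sigma$, and add any remainder to the last closed group. Replace each group by its sum. We may thus assume that $\sigma\le\sigma_j\le3\sigma$ for all $j$, so that $N\sigma\le D\le3N\sigma$. Condition \eqref{eq:small} reads $n^2\tau^2D\sigma^3\le c_*$.

Let $Y_i=(Y_i(g_j))_{j\le N}$ be defined with $f=f_0$, and put $\Omega_i=\E_{f_0}Y_iY_i^\top$ and $\Omega=\sum_i\Omega_i$. The vectors $Y_i$ are centred and independent under $P_{f_0}$, and $dP_{f_\theta}/dP_{f_0}=\prod_i(1+\langle Y_i,\theta\rangle)$. For any prior we therefore have
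\begin{equation}\label{eq:chi}
1+\chi^2(\bar P,P_{f_0})=\E\prod_i(1+\theta^\top\Omega_i\theta')\le\E\exp(\theta^\top\Omega\theta'),
\end{equation}
the factors of the product being nonnegative. Lemma~\ref{lem:score} gives $\tr\Omega\le9n\tau N\sigma^2$. The eigenvectors of $\Omega$ with eigenvalue at most $\lambda=18n\tau\sigma^2$ thus span a space $E$ of dimension at least $N/2$. Take $\theta$ from Lemma~\ref{lem:gauss}. Since $|\Omega\theta'|^2\le\lambda^2N$,
\[
1+\chi^2(\bar P,P_{f_0})\le\E e^{|\Omega\theta'|^2/2}\le\exp(162\,n^2\tau^2N\sigma^4)\le e^{162c_*}.
\]
Finally $\|f_\theta-f_0\|_1\ge D\|\theta\|_1/(3N)$, and \eqref{eq:goal} follows.
\end{proof}

\section{Interactive Privacy Mechanisms}\label{sec:int}

For $\alpha=\infty$, \eqref{eq:main} is already proved. In this section $\alpha<\infty$.

\subsection{Upper bound in the interactive scenario}

Use the partition of Section~\ref{sec:ni} with $\mathcal K=\{0,2,3\}$. Say that a cell has level $l$ if it comes from a cube of side $2^{-l}$. For each level that occurs, let $m_l$ be the $f_0$-mass of its cells, and reserve for it
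\[
R_l=K+\lceil\tau m_l\rceil
\]
labels, where $K\ge2$ is an integer. The first owner draws $H$, independently of the data, by giving each cell an independent uniform label among those of its level. She publishes $H$ with her message, and all owners apply \eqref{eq:oue}. This mechanism belongs to $\Qc_\alpha$, and it uses interaction only to share a random seed.

\begin{theorem}\label{thm:iu}
For a suitable $K=K(\beta,d,\gamma)$, the test that rejects when $S>K^2\rho$ attains
\[
\Ec_{n,\alpha}(f_0,\gamma)\le C(\beta,d,\gamma)\,(\rho_0+\rho_2+\rho_3).
\]
\end{theorem}

\subsection{Lower bound in the interactive scenario}

\begin{theorem}\label{thm:il}
For all $n\ge2$,
\[
\Ec^{\FI}_{n,\alpha}(f_0,\gamma)\ge c(\beta,d,\gamma)\,\kappa\,(\rho_0+\rho_2+\rho_3).
\]
\end{theorem}

Sequential lower bounds usually apply the chain rule to one owner after another, which is not possible when owners speak repeatedly. We use the following inequality instead.

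\begin{proposition}\label{prop:key}
Consider a perturbation system and let $\theta$ be uniform on $[-1,1]^N$. For every $Q\in\Qc^{\FI}_\alpha$,
\[
\TV(P_{f_0},\E P_{f_\theta})\le\min\Big\{n\tau\sum_j\sigma_j^2,\ \Big(n^2\tau\sum_j\epsilon_j\sigma_j^3\Big)^{1/2}\Big\}.
\]
\end{proposition}

The proofs are in Appendix~\ref{app:int}. That of Proposition~\ref{prop:key} uses no property of Lebesgue measure, so the proposition also applies to discrete distributions. Theorems~\ref{thm:niu}, \ref{thm:nil}, \ref{thm:iu} and~\ref{thm:il} together prove \eqref{eq:main}. Under strong privacy the statement simplifies.

\begin{corollary}\label{cor:small}
If $\alpha\le1$, then $\Ec^{\NI}_{n,\alpha}(f_0,\gamma)\asymp\rho_1$ and $\Ec_{n,\alpha}(f_0,\gamma)\asymp\Ec^{\FI}_{n,\alpha}(f_0,\gamma)\asymp\rho_2$, with constants that depend only on $(\beta,d,\gamma,\kappa)$.
\end{corollary}

\section{Adaptation to the smoothness}\label{sec:ad}

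Let $\Xc=[0,1)^d$, $\alpha\le1$ and $m=n\alpha^2$. Fix $0<\beta_-<\beta_+$, and suppose that $f_0\in H(\beta,L_0)$ for every $\beta\in[\beta_-,\beta_+]$. We say that a mechanism and a test \emph{attain} a family $(\zeta_\beta)$ if the sum of their errors is at most $\gamma$ against the alternative
\[
\bigcup_{\beta\in[\beta_-,\beta_+]}\{f\in H(\beta,L):\|f-f_0\|_1\ge\zeta_\beta\}.
\]

\begin{theorem}\label{thm:ad}
Put
\[
\zeta^{\NI}_\beta=\Big(\frac{\log m\sqrt{\log\log m}}{m}\Big)^{\frac{2\beta}{4\beta+3d}},\qquad
\zeta^{\mathrm I}_\beta=\Big(\frac{\log m}m\Big)^{\frac\beta{2\beta+d}}.
\]
There are $c,C,m_0>0$, depending on $(f_0,L,L_0,\beta_\pm,d,\gamma)$, such that the following holds for $m\ge m_0$.
\begin{enumerate}
\item[(i)] Some mechanism in $\Qc^{\NI}_\alpha$ attains $(C\zeta_\beta^{\NI})$, and none attains $(c\zeta_\beta^{\NI})$.
\item[(ii)] Some mechanism in $\Qc_\alpha$ attains $(C\zeta_\beta^{\mathrm I})$, and no mechanism in $\Qc^{\FI}_\alpha$ attains $(c\zeta_\beta^{\mathrm I})$.
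\end{enumerate}
\end{theorem}

The factor $\log m$ arises because the privacy budget must be shared among about $\log m$ resolution levels. The iterated logarithm is the usual cost of multiple testing. Interaction avoids it by repeating the test at the levels that look suspicious, much as in computation with noisy queries \cite{FRPU}. The proof is in Appendix~\ref{app:ad}.

\section{Examples}\label{sec:ex}

Here $f_0$, $L$ and $L_0$ are fixed, and $n$ and $n\tau$ are large. For $0\le t<1$, the Neyman--Pearson lemma shows that level sets of $f_0$ minimize $\int_Bf_0^t$ among sets of given $f_0$-mass. For the densities with unbounded support in Table~\ref{tab}, \eqref{eq:rho} is thus a minimization over intervals $[0,T]$ or $[-T,T]$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}
\hline
$f_0$&$\rho_0$&$\rho_1$&$\rho_2$&$\rho_3$\\\hline
Bounded support&$n^{-2/5}$&$(n\tau)^{-2/7}$&$(n\tau)^{-1/3}$&$(n^2\tau)^{-1/6}$\\
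Normal&$n^{-2/5}$&$(n\tau)^{-2/7}\log^{3/7}(n\tau)$&$(n\tau)^{-1/3}\log^{1/3}(n\tau)$&$(n^2\tau)^{-1/6}$\\
Exponential&$n^{-2/5}$&$(n\tau)^{-2/7}\log^{6/7}(n\tau)$&$(n\tau)^{-1/3}\log^{2/3}(n\tau)$&$(n^2\tau)^{-1/6}$\\
Cauchy&$n^{-2/5}\log^{4/5}n$&$(n\tau)^{-2/13}$&$(n\tau)^{-1/5}$&$(n^2\tau)^{-1/9}$\\
Example~\ref{ex:slow}&$\log^{-A}n$&$\log^{-A}(n\tau)$&$\log^{-A}(n\tau)$&$\log^{-A}(n^2\tau)$\\\hline
\end{tabular}
\caption{Orders of the four rates for $d=\beta=1$.}\label{tab}
\end{table}

\begin{example}
Let $f_0$ have bounded support. Taking $B$ to be the support is optimal up to constants, because any $B$ of mass at least $1/2$ has $\int_Bf_0^t\ge\|f_0\|_\infty^{t-1}/2$. Hence
\[
\Ec^{\NI}_{n,\alpha}\asymp n^{-\frac{2\beta}{4\beta+d}}+(n\tau)^{-\frac{2\beta}{4\beta+3d}},\qquad
\Ec_{n,\alpha}\asymp n^{-\frac{2\beta}{4\beta+d}}+\big(n\min\{\tau,\sqrt\tau\}\big)^{-\frac\beta{2\beta+d}} .
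\]
In both cases the non-private rate is reached exactly when $e^\alpha\gtrsim n^{2d/(4\beta+d)}$.
\end{example}

\begin{example}
Let $f_0$ be the Cauchy density and $\beta=1$. For $B=[-T,T]$ with $T\ge1$, the tail mass is of order $1/T$ and $F_3(B)\asymp(n^2\tau)^{-1/6}T^{1/2}$, which gives $\rho_3\asymp(n^2\tau)^{-1/9}$. The interactive radius is of order $(n\tau)^{-1/5}$ for $\tau\le n^{1/4}$. It is then of order $(n^2\tau)^{-1/9}$, until $\tau$ reaches $n^{8/5}\log^{-36/5}n$. From there on it has the non-private order.
\end{example}

\begin{example}\label{ex:slow}
Let $f_0(x)\propto(x+2)^{-1}\log^{-A-1}(x+2)$ on $[0,\infty)$, with $A>0$. For $B=[0,T]$, the tail mass is of order $\log^{-A}T$ and $F_k(B)$ grows polynomially in $T$. For $\alpha\le1$, all three radii are therefore of order $\log^{-A}(n\alpha^2)$. The lower bounds of \cite{DBB} have exponent $-A-2$ without interaction and $-A-1$ with it.
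\end{example}

\appendix

\section{Proofs of Section~\ref{sec:ni}}\label{app:ni}

\subsection{H\"older functions on a cube}

\begin{lemma}\label{lem:poly}
There is $K_0=K_0(\beta,d)\ge2$ such that the following holds for every dyadic cube $I$.
\begin{enumerate}
\item[(i)] $\sup_If_0\le C(p_I+\delta_I)/|I|$.
\item[(ii)] If $p_I\ge K_0\delta_I$, then $f_0\ge p_I/(4|I|)$ on some cube $I'\subset I$ of side $c\ell_I$.
\item[(iii)] If $[g]_\beta\le2\Lambda$ and $I$ is cut into $(r+1)^d$ equal cubic cells $B_j$, then
\[
\int_I|g|\le C\sum_j\Big|\int_{B_j}g\Big|+C\delta_I .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, a function with $[g]_\beta\le2\Lambda$ is within $C\Lambda\ell_I^\beta=C\delta_I/|I|$, uniformly on $I$, of a polynomial $P$ of degree at most $r$. Equivalence of norms on such polynomials and scaling give
\[
\sup_I|P|+\ell_I\sup_I|\nabla P|\le\frac C{|I|}\int_I|P| .
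\]
For $g=f_0$ we have $\int_I|P|\le p_I+C\delta_I$, which proves (i).

In (ii), put $\bar f=p_I/|I|$, and take $K_0$ so large that $|f_0-P|\le\bar f/8$ on $I$. At some point of $I$ we have $f_0\ge\bar f$, hence $P\ge7\bar f/8$. Since $|\nabla P|\le C\bar f/\ell_I$, we have $P\ge\bar f/2$ on a cube of side $c\ell_I$ inside $I$.

For (iii), it is enough to show that $P\mapsto\sum_j|\int_{B_j}P|$ is a norm. If it vanishes, the polynomial $x\mapsto\int_{x+B_1}P$ has degree at most $r$ and vanishes on a product grid with $r+1$ points in each direction. It is then zero. Its terms of highest degree are $|B_1|$ times those of $P$, so $P=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:part}}

For $0\le u\le f_0$, put $\mathcal J_k(u)=A_k\Lambda^{-sb_k}\int_{\{f_0>0\}}u^{\omega_k}f_0^{-a_k}$. H\"older's inequality gives $\int_Bu\le\mathcal J_k(u)^{1/\omega_k}F_k(B)$ for every Borel set $B$. Hence
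\begin{equation}\label{eq:holder}
\int u\le\max\{1,\mathcal J_k(u)\}^{1/\omega_k}\rho_k .
\end{equation}

Assign each $I\in\mathcal P$ to one $k\in\mathcal K$ with $w_k(I)<1/\rho$. Let $u_k=f_0\min(1,\delta_I/p_I)$ on the cubes assigned to $k$, and $u_k=0$ elsewhere. On such a cube, $u_k\le C\delta_I/|I|$ by Lemma~\ref{lem:poly}(i). Since $(\delta_I/|I|)^{1+s}=\Lambda^s\delta_I$, we get
\[
A_k\Lambda^{-sb_k}u_k^{\omega_k-1}f_0^{-a_k}=A_k\Lambda^{-sb_k}(u_k/f_0)^{a_k}u_k^{(1+s)b_k}\le Cw_k(I)\le C/\rho .
\]
Thus $\mathcal J_k(u_k)\le C\rho^{-1}\int u_k$. As $\omega_k\ge2$ and $\rho_k\le\rho$, \eqref{eq:holder} yields $\int u_k\le C\rho$. Summing over $k$,
\begin{equation}\label{eq:mass}
\sum_{I\in\mathcal B}\delta_I+\int_{\overline B}f_0=\sum_{I\in\mathcal P}\min(p_I,\delta_I)\le C\rho .
\end{equation}

A cube of side $1$ has $\delta_I\ge1\ge p_I$, so every $I\in\mathcal B$ has a parent. By maximality, the parent satisfies $w_k\ge1/\rho$ for all $k\in\mathcal K$. Then \eqref{eq:parent} gives $w_k(I)\ge c/\rho$. Since $p_I>\delta_I$, we also have $n^2\delta_I\ge w_0(I)\ge c/\rho$. With \eqref{eq:mass}, this shows that $\mathcal B$ is finite.

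Finally,
\[
\int_{\overline B}|f-f_0|\le\int_{\overline B}(f-f_0)+2\int_{\overline B}f_0=-\sum_j\Delta_j+2\int_{\overline B}f_0 .
\]
Lemma~\ref{lem:poly}(iii) and \eqref{eq:mass} now give $\|f-f_0\|_1\le C\sum_j|\Delta_j|+C\rho$. By Cauchy--Schwarz, $(\sum_j|\Delta_j|)^2\le\Gamma\sum_j\delta(j)\le C\rho\Gamma$.\qed

\subsection{Proof of Proposition~\ref{prop:stat}}

Changing $X_i$ moves at most one bit from parameter $\varpi$ to $1/2$, and at most one bit from $1/2$ to $\varpi$. The probability of any output is therefore multiplied by at most $\frac{1/2}{\varpi}\cdot\frac{1-\varpi}{1/2}=e^\alpha$.

Given $X_i$, the variables $W_{iv}$ are independent. They have mean $1$ and variance $1+4/\tau$ if $X_i$ has label $v$, and mean $0$ and variance $4/\tau$ otherwise. So $W_i$ has mean $\pi$ and covariance $\diag(2\pi_v+4/\tau)-\pi\pi^\top$. The vector $((W_{iv}-\pi_v^0)/\sqrt{\delta(v)})_v$ then has a mean $y$ with $|y|^2=\Gamma_H$, and a covariance $\Sigma\preceq\diag((2\pi_v+4/\tau)/\delta(v))$. In particular $\|\Sigma\|_{\rm op}^2\le\tr\Sigma^2\le n^2T^2$. Thus $\E S=\Gamma_H$, and Hoeffding's decomposition gives
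\[
\Var S=\frac4ny^\top\Sigma y+\frac2{n(n-1)}\tr\Sigma^2\le4T\Gamma_H+4T^2 .
\]
\qed

\subsection{Proof of Theorem~\ref{thm:niu}}

We start with a bound valid for any labelling $H$ of the cells of Lemma~\ref{lem:part}. Let $T_0$ be the value of $T$ when $f=f_0$. The triangle inequality and $n^2\delta(v)\ge c/\rho$ give $T\le T_0+C\sqrt{\rho\Gamma_H}$. Let $K\ge1$. If $T_0\le K\rho$ and $\Gamma_H\ge2K^2\rho$, then $T/\Gamma_H\le C/K$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\begin{aligned}
P_{f_0}(S>K^2\rho)&\le4/K^2&&\text{if }T_0\le K\rho,\\
P_f(S\le K^2\rho)&\le C/K&&\text{if }T_0\le K\rho\text{ and }\Gamma_H\ge2K^2\rho .
\end{aligned}
\end{equation}
When each cell has its own label, $\Gamma_H=\Gamma$, and Lemma~\ref{lem:part} gives
\[
T_0^2\le C\sum_{I\in\mathcal B}\frac{p_I^2+\tau^{-2}}{n^2\delta_I^2}=C\sum_{I\in\mathcal B}\delta_I\Big(\frac1{w_0(I)}+\frac1{w_1(I)}\Big)\le C\rho^2 .
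\]
The terms in $1/w_1$ are absent if $\alpha=\infty$. By the same lemma, $\|f-f_0\|_1\ge C'K\rho$ implies $\Gamma\ge8K^2\rho$ for a suitable $C'=C'(\beta,d)$. It remains to take $K$ large in terms of $(\beta,d,\gamma)$.\qed

\subsection{Proof of Lemma~\ref{lem:sys}}

We drop the index $k$ from $A,a,b,\omega,w$. Let $\mathcal F$ be the family of maximal dyadic cubes among those with $p_I\ge K_0\delta_I$ and $w(I)\le1/\rho_k$. These cubes are disjoint and cover $\{f_0>0\}$, and $D_0=\sum_{I\in\mathcal F}\delta_I$ is at most $1$. We first show that $D_0\ge c\rho_k$.

No cube of $\mathcal F$ has side $1$, so each has a parent, which violates one of the two conditions. By \eqref{eq:parent}, each $I\in\mathcal F$ therefore satisfies $p_I\le C\delta_I$ or $w(I)\ge c/\rho_k$. Let $B$ be the union of the cubes of the second kind, so that $\int_{\overline B}f_0\le CD_0$. Jensen's inequality and the identity $|I|^{1+s}=\Lambda^{-s}\delta_I^s$ give
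\[
\int_If_0^{\frac a{\omega-1}}\le\big(p_I^a|I|^{(1+s)b}\big)^{\frac1{\omega-1}}=\delta_I\Big(\frac{A\Lambda^{-sb}}{w(I)}\Big)^{\frac1{\omega-1}} .
\]
Summing over the cubes of $B$ gives $F_k(B)^\omega\le CD_0^{\omega-1}\rho_k$. By \eqref{eq:rho},
\[
\rho_k\le CD_0^{1-1/\omega}\rho_k^{1/\omega}+CD_0,
\]
which forces $D_0\ge c\rho_k$. Pass to a finite subfamily that carries at least half of the sum, and keep the notation $\mathcal F$ and $D_0$.

Fix a smooth $\psi$ with compact support in $(0,1)^d$, $\int\psi=0$ and $\int|\psi|=1$. For $I\in\mathcal F$, let $I'$ be the cube of Lemma~\ref{lem:poly}(ii), with lower corner $x_I$ and side $\ell_I'$. Put
\[
g_I(x)=\frac{t\delta_I}{|I'|}\,\psi\Big(\frac{x-x_I}{\ell'_I}\Big),\qquad t=c_1c_*\kappa\min(1,\rho_k/D_0).
\]
Then $\sigma_I=t\delta_I$, $|g_I|\le Ct(\delta_I/p_I)f_0$ and $[g_I]_\beta\le Ct\Lambda$. Since the supports are disjoint, $[\sum_I\theta_Ig_I]_\beta\le2\max_I[g_I]_\beta$. For $c_1=c_1(\beta,d)\le1$ small enough, this is at most $L-L_0$, and we may take $\epsilon_I=\delta_I/p_I\le1/2$. Thus $f_\theta\in H(\beta,L)$. Finally, $D=tD_0$ lies between $c\,c_*\kappa\rho_k$ and $c_*\rho_k$, and $A\epsilon_I^a\sigma_I^b\le w(I)\le1/\rho_k$. This is \eqref{eq:small}.\qed

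\subsection{Proof of Lemma~\ref{lem:score}}

By \eqref{eq:fi} and Fubini's theorem,
\[
\int\prod_iq_i(z,\nu_i)\,\mu(dz)=\prod_i\nu_i(\Xc)
\]
for all finite signed measures $\nu_i$. When the $\nu_i$ are the laws of the $X_i$, the integrand is the density of $Z$. Multiplying it by $Y_i(g)$ replaces the factor $q_i(z,f)$ by $q_i(z,g)$, and (i) follows.

In (ii), $Y=Y_i(\nu)$ is the likelihood ratio of $Z$ when the law of $X_i$ is changed from $f$ to $\nu$. It has mean $1$, and by privacy it lies in $[e^{-\alpha},e^\alpha]$ almost surely. Expanding $\E(e^\alpha-Y)(Y-e^{-\alpha})\ge0$ gives $\Var Y\le\tau$.

For (iii), write $g=\frac12\|g\|_1(\nu_+-\nu_-)$ with probability densities $\nu_\pm$, and apply (ii) to each.\qed

\section{Proofs of Section~\ref{sec:int}}\label{app:int}

\subsection{Proof of Theorem~\ref{thm:iu}}

We control $\Gamma_H$ and $T_0$ over the random choice of $H$. Let $\delta_l$ be the weight at level $l$, and let $\Gamma_l$ be the contribution of this level to $\Gamma$. Its contribution to $\Gamma_H$ is
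\[
\Gamma_l+\frac1{\delta_l}\sum_{j\ne j'}\Delta_j\Delta_{j'}1\{H(j)=H(j')\},
\]
where the sum is over cells of level $l$. The indicators have mean $1/R_l$, and those of distinct unordered pairs are uncorrelated. This contribution therefore has mean at least $(1-1/R_l)\Gamma_l\ge\Gamma_l/2$ and variance at most $2\Gamma_l^2/R_l$. The levels are independent, so Chebyshev's inequality gives
\begin{equation}\label{eq:hash}
\Pb(\Gamma_H<\Gamma/4)\le32/K .
\end{equation}

Similarly, the sum of the $(\pi_v^0)^2$ over the labels of level $l$ has mean at most $\sum_Ip_I^2+m_l^2/R_l$, where $I$ ranges over the cubes of that level. We have $m_l^2/R_l\le m_l/\tau$ and $R_l/\tau^2\le m_l/\tau+2K/\tau^2$. Hence
\[
\E T_0^2\le C\sum_{I\in\mathcal B}\frac{p_I^2+p_I/\tau}{n^2\delta_I^2}+CK\sum_l\frac1{(n\tau\delta_l)^2} .
\]
The first sum equals $\sum_I\delta_I(1/w_0(I)+1/w_3(I))$, which is at most $C\rho^2$ by Lemma~\ref{lem:part}. The second is part of a geometric series, and its largest term is $1/w_2(I)^2\le C\rho^2$ for some $I\in\mathcal B$. Thus $\Pb(T_0>K\rho)\le C/K$.

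Now apply \eqref{eq:cheb} conditionally on $H$. The sum of the two errors is at most $C/K$ whenever $\Gamma\ge8K^2\rho$. This holds if $\|f-f_0\|_1\ge C'K\rho$, and we conclude by taking $K$ large.\qed

\subsection{Proof of Proposition~\ref{prop:key}}

\emph{Step 1: interpolation.} Fix an event $\mathcal A$. By \eqref{eq:fi},
\[
G(y)=P_{f_y}(\mathcal A)=\int_{\mathcal A}\prod_iq_i(z,f_y)\,\mu(dz)
\]
is a polynomial in $y\in[-1,1]^N$. If $U$ is uniform on $[-1,1]$, integration by parts gives Stein's identity $\E[Uh(U)]=\frac12\E[(1-U^2)h'(U)]$. Consequently
\[
\frac d{dt}\E G(t\theta)=\frac t2\,\E\sum_j(1-\theta_j^2)\,\partial_j^2G(t\theta).
\]
For $f=f_y$, write $Y_{ij}=q_i(Z,g_j)/q_i(Z,f)$. Each factor $q_i(z,f_y)$ is affine in $y$, so $\partial_j^2G(y)=\E_f[1_{\mathcal A}\sum_{i\ne i'}Y_{ij}Y_{i'j}]$. Integrating over $t\in[0,1]$, we obtain
\begin{equation}\label{eq:interp}
\TV(P_{f_0},\E P_{f_\theta})\le\frac14\sup_{y,\lambda}\E_{f_y}|V|,\qquad
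V=\sum_{i\ne i'}h_{ii'},\quad h_{ii'}=\sum_j\lambda_jY_{ij}Y_{i'j},
\end{equation}
where $y\in[-1,1]^N$ and $\lambda\in[0,1]^N$. Fix $y$ and $\lambda$, and let $\E$ denote expectation under $f=f_y$.

\emph{Step 2: the first bound.} For fixed $j$, Lemma~\ref{lem:score} shows that $Y_{1j},\dots,Y_{nj}$ are orthogonal, with second moments at most $\tau\sigma_j^2$. Hence
\[
\E|V|\le\sum_j\E\Big[\Big(\sum_iY_{ij}\Big)^2+\sum_iY_{ij}^2\Big]\le2n\tau\sum_j\sigma_j^2 .
\]

\emph{Step 3: the second bound.} Write $V=2\sum_eh_e$, where $e$ ranges over unordered pairs of owners. By Lemma~\ref{lem:score}(i), $\E h_eh_{e'}=0$ when $e\cap e'=\emptyset$. Therefore
\begin{equation}\label{eq:pairs}
\E V^2=4\sum_{e\cap e'\ne\emptyset}\E h_eh_{e'}\le4\sum_{e,e'}|e\cap e'|\,\E h_eh_{e'}=4\sum_i\E\Big(\sum_{i'\ne i}h_{ii'}\Big)^2 .
\end{equation}
The inequality holds because it only adds the terms $\E h_e^2$.

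Fix $i$ and put $S_j=\sum_{i'\ne i}Y_{i'j}$. Let $\Pi_Z(dx)=q_i(Z,x)f(x)\,dx/q_i(Z,f)$, which is the conditional law of $X_i$ given $Z$. Then
\[
\sum_{i'\ne i}h_{ii'}=\int\sum_j\lambda_jS_j\frac{g_j(x)}{f(x)}\,\Pi_Z(dx).
\]
By Jensen's inequality and the disjointness of the supports,
\[
\E\Big(\sum_{i'\ne i}h_{ii'}\Big)^2\le\sum_j\int\frac{g_j(x)^2}{f(x)}\,\E\Big[S_j^2\,\frac{q_i(Z,x)}{q_i(Z,f)}\Big]dx .
\]
The inner expectation is the second moment of $S_j$ when $X_i$ is fixed at $x$ and the other observations have density $f$. Lemma~\ref{lem:score} applies in that model too, and bounds it by $n\tau\sigma_j^2$. Since $f\ge f_0/2$, we have $\int g_j^2/f\le2\epsilon_j\sigma_j$. With \eqref{eq:pairs}, this gives
\[
\E V^2\le8n^2\tau\sum_j\epsilon_j\sigma_j^3 .
\]
Inserting Steps 2 and 3 in \eqref{eq:interp} proves the proposition.\qed

\subsection{Proofs of Theorem~\ref{thm:il} and Corollary~\ref{cor:small}}

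The case $k=0$ in the proof of Theorem~\ref{thm:nil} holds for all mechanisms. For $k=2$ and $k=3$, take the system of Lemma~\ref{lem:sys} and the uniform prior. Condition \eqref{eq:small} gives $n\tau\sum_j\sigma_j^2\le c_*$ for $k=2$, and $n^2\tau\sum_j\epsilon_j\sigma_j^3\le c_*$ for $k=3$. Proposition~\ref{prop:key} and \eqref{eq:unif} then yield \eqref{eq:goal}, which proves the theorem.

For the corollary, we show that $\rho_0+\rho_3\le C\rho_2$ and $\rho_2\le C\rho_1$ when $\tau\le2$. Since $\rho_k\le1$, it is enough to consider sets $B$ with $\int_{\overline B}f_0\le1/2$. Lemma~\ref{lem:poly}(i), applied to cubes with $\delta_I\asymp1$, gives $\|f_0\|_\infty\le C\Lambda^{s/(1+s)}$. Such a set $B$ therefore has $y:=\Lambda^s|B|^{1+s}\ge c$. Put $x=y/(n\tau)$. Using $\int_Bf_0^t\le|B|^{1-t}$, we find
\[
F_0\le(\tau^2x^2/y)^{\frac1{4+s}},\qquad F_3\le(\tau x^2)^{\frac1{4+2s}},\qquad F_2=x^{\frac1{2+s}},\qquad F_1=(yx^2)^{\frac1{4+3s}} .
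\]
If $x\le1$, these give $F_0+F_3\le CF_2$ and $F_2\le CF_1$. If $x>1$, both $F_1$ and $F_2$ are at least $c$. The claim follows.\qed

\section{Proofs of Section~\ref{sec:ad}}\label{app:ad}

In this appendix, constants may depend on the quantities listed in Theorem~\ref{thm:ad}, and $m$ is large. Let $\zeta_\beta$ be either of the two rates. Let $\mathcal L$ be the set of integers $l$ such that $2^{-l}=\zeta_\beta^{1/\beta}$ for some $\beta=\beta_l\in[\beta_-,\beta_+]$. Both $J=|\mathcal L|$ and $\min\mathcal L$ are of order $\log m$. Put $h_l=2^{-ld}\zeta_{\beta_l}^2$. Then
\begin{equation}\label{eq:hl}
h_l\asymp\frac Jm\,2^{ld/2}\sqrt{\log J}\quad\text{in case (i)},\qquad h_l\asymp\frac Jm\quad\text{in case (ii)}.
\end{equation}

\subsection{Upper bounds}

For $l\in\mathcal L$, cut each dyadic cube of side $2^{-l}$ into $\lceil\beta_+\rceil^d$ equal cells. Let $\Delta^{(l)}$ be the vector of the integrals of $f-f_0$ over these $N_l\asymp2^{ld}$ cells. The proof of Lemma~\ref{lem:poly}(iii) applies with polynomials of degree at most $\lceil\beta_+\rceil-1$. Uniformly in $\beta\in[\beta_-,\beta_+]$, it gives
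\[
\|f-f_0\|_1\le C\big(2^{ld/2}|\Delta^{(l)}|+2^{-l\beta}\big)\quad\text{for }f\in H(\beta,L).
\]
For each $\beta$ there is $l\in\mathcal L$ with $2^{-l}\asymp\zeta_\beta^{1/\beta}$, and then $2^{-ld}\zeta_\beta^2\asymp h_l$. It is thus enough to detect the alternatives with $|\Delta^{(l)}|^2\ge Mh_l$ for some $l\in\mathcal L$, where $M$ is a large constant.

\emph{Case (i).} Give each level two groups of $\lfloor n/(2J)\rfloor$ owners, who apply \eqref{eq:oue} with one label per cell. After subtracting $\pi^0$, the two group averages of $W_i$ are $\Delta^{(l)}+\xi$ and $\Delta^{(l)}+\xi'$, with $\xi,\xi'$ independent and centred. Given $X_i$, the coordinates of $W_i$ are independent and bounded by $C/\alpha$, and $|\E[W_i\mid X_i]|\le1$. Two applications of Hoeffding's lemma give
\[
\E e^{\langle v,\xi\rangle}\le e^{\varsigma^2|v|^2/2},\qquad\varsigma^2=CJ/m,
\]
and the same for $\xi'$. Let $G$ be a standard Gaussian vector in $\R^{N_l}$. For $t^2\varsigma^4\le1/2$,
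\[
\E e^{t\langle\xi,\xi'\rangle}\le\E e^{t^2\varsigma^2|\xi|^2/2}=\E e^{t\varsigma\langle G,\xi\rangle}\le(1-t^2\varsigma^4)^{-N_l/2}\le e^{t^2\varsigma^4N_l}.
\]
Put $x=\log(2J/\gamma)$, which is at most $N_l/2$ for large $m$. Taking $t=\varsigma^{-2}\sqrt{x/N_l}$ gives $\Pb(\langle\xi,\xi'\rangle>2\varsigma^2\sqrt{N_lx})\le\gamma/(2J)$.

We reject if $\langle\Delta^{(l)}+\xi,\Delta^{(l)}+\xi'\rangle>2\varsigma^2\sqrt{N_lx}$ for some $l$. The type I error is at most $\gamma/2$. The statistic has mean $|\Delta^{(l)}|^2$ and variance at most $2\varsigma^2|\Delta^{(l)}|^2+N_l\varsigma^4$, and the threshold is of order $h_l$. By Chebyshev's inequality, the type II error is at most $\gamma/2$ for large $M$.

\emph{Case (ii).} Split the owners into $K'J$ groups of size $n'=\lfloor n/(K'J)\rfloor$, where $K'=\lceil4/\gamma\rceil$. A \emph{run} at level $l$ uses a fresh group. It hashes the cells of that level uniformly to $K$ labels of weight $1$, and computes $S$. In Proposition~\ref{prop:stat} we then have $T\le C\sqrt K/(n'\alpha^2)$, which is of order $h_l$. By \eqref{eq:hash} and Chebyshev's inequality, we can choose $K$, a threshold for $S$, and then $M$, so that a run distinguishes $f=f_0$ from $|\Delta^{(l)}|^2\ge Mh_l$ with both errors at most $\eta=\gamma/4$.

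Visit the levels in turn. At each level, repeat runs until the acceptances outnumber the rejections. Accept $H_0$ if all levels are passed before the groups are exhausted. Each owner speaks at most once, so the mechanism is in $\Qc_\alpha$.

Under $H_0$, the expected number of runs per level is at most $1/(1-2\eta)\le2$. By Markov's inequality, the type I error is at most $2/K'\le\gamma/2$. If $|\Delta^{(l)}|^2\ge Mh_l$, the gambler's ruin formula shows that level $l$ is ever passed with probability at most $\eta/(1-\eta)\le\gamma/2$.

\subsection{Lower bounds}

Fix a cube on which $f_0$ is bounded away from $0$. Let $\psi$ be the $d$-fold tensor product of a compactly supported orthonormal wavelet of class $C^{\lceil\beta_+\rceil}$ \cite{Dau}. At each level $l\in\mathcal L$, select $N_l\asymp2^{ld}$ of the functions $\psi_{lj}=2^{ld/2}\psi(2^l\cdot-j)$, $j\in\mathbb Z^d$, with disjoint supports inside that cube. They have integral zero and are orthonormal across all $(l,j)$.

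Put $g_{lj}=t\sqrt{h_l}\,\psi_{lj}$ and $f_{l,\theta}=f_0+\sum_j\theta_jg_{lj}$ for $\theta\in[-1,1]^{N_l}$. If $t$ is a small constant, then
\[
f_{l,\theta}\in H(\beta_l,L),\qquad f_{l,\theta}\ge f_0/2,\qquad\|f_{l,\theta}-f_0\|_1\ge ct\,\zeta_{\beta_l}\|\theta\|_1/N_l .
\]
Fix $Q\in\Qc_\alpha^{\FI}$. Let $Y_{il}=(Y_i(g_{lj}))_j$ be defined with $f=f_0$, and put $e_l=\sum_i\E_{f_0}|Y_{il}|^2$. Bessel's inequality and Lemma~\ref{lem:score}(ii), applied to point masses, give
\[
\sum_{l\in\mathcal L}\frac{e_l}{t^2h_l}\le\sum_i\int_\Xc\E_{f_0}\Big(\frac{q_i(Z,x)}{q_i(Z,f_0)}-1\Big)^2dx\le n\tau .
\]
Hence the set $\mathcal L'$ of levels with $e_l\le2t^2n\tau h_l/J$ has at least $J/2$ elements.

\emph{Case (ii).} Fix $l\in\mathcal L'$, so that $e_l\le Ct^2$ by \eqref{eq:hl}. Let $\theta$ have independent uniform signs. The likelihood ratio is $\prod_i(1+\langle Y_{il},\theta\rangle)$, and $\langle Y_{il},\theta\rangle\ge-1/2$ because $f_{l,\theta}\ge f_0/2$. Since $-\log(1+y)\le-y+y^2$ for $y\ge-1/2$,
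\[
\E\,\mathrm{KL}(P_{f_0},P_{f_{l,\theta}})\le e_l\le Ct^2 .
\]
Convexity, Pinsker's inequality and the reduction \eqref{eq:red} give the result for small $t$.

\emph{Case (i).} Now let $Q\in\Qc^{\NI}_\alpha$, and put $\Omega_{ll'}=\sum_i\E_{f_0}Y_{il}Y_{il'}^\top$. For $l\in\mathcal L'$, let $E_l$ be spanned by the eigenvectors of $\Omega_{ll}$ with eigenvalue at most
\[
\lambda_l=2e_l/N_l\le Ct^22^{-ld/2}\sqrt{\log J}.
\]
Its dimension is at least $N_l/2$. The prior draws $l$ uniformly from $\mathcal L'$, and then draws $\theta_l\in E_l$ from Lemma~\ref{lem:gauss}. With probability at least $1-10\sqrt\eta$, the resulting density is at distance at least $ct\eta\zeta_{\beta_l}$ from $f_0$.

The block matrix $(\Omega_{ll'})$ is positive semidefinite, so $|v^\top\Omega_{ll'}v'|\le\sqrt{\lambda_l\lambda_{l'}}\,|v||v'|$ for $v\in E_l$ and $v'\in E_{l'}$. For $l'\le l$, Lemma~\ref{lem:gauss} then gives
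\[
\E\exp(\theta_l^\top\Omega_{ll'}\theta'_{l'})\le\exp(\lambda_l\lambda_{l'}N_{l'}/2)\le\exp\big(Ct^4\,2^{-|l-l'|/2}\log J\big),
\]
and the same bound holds for $l'>l$ by symmetry. By \eqref{eq:chi}, $1+\chi^2(\bar P,P_{f_0})$ is at most the average of these bounds over $l,l'\in\mathcal L'$.

Choose $t$ with $Ct^4\le1/2$. The pairs with $|l-l'|\le\log J$ contribute $O(J^{-1/2}\log J)$ to the average. For all other pairs the bound is $1+o(1)$. Thus $\chi^2(\bar P,P_{f_0})\to0$ as $m\to\infty$, uniformly in $Q$. The reduction \eqref{eq:red}, with $\eta$ small, completes the proof.\qed

\end{document}
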